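\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\UU{\mathcal{U}}
\def\PP{\mathcal{P}}
\def\II{\mathcal{I}}
\def\LL{\mathcal{L}}
\def\md{\mathrm{d}}
\def\one{\mathbf{1}}
\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}
\def\pa{\partial}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\de{\delta}
\def\ep{\epsilon}
\def\ka{\kappa}
\def\la{\lambda}

\begin{document}

\title[Sharp convergence to quasi-stationarity]{A short proof of sharp convergence to quasi-stationarity for multi-dimensional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

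\begin{abstract}
Hening, Qi, Shen and Yi studied irreversible diffusions in the positive orthant whose noise degenerates on an absorbing boundary. They obtained a quasi-stationary distribution, convergence to it at a sharp exponential rate, and uniqueness under a condition that brings the process down from infinity. We give a short proof under fewer hypotheses. One Lyapunov function handles the boundary and infinity together, and an average over time shows that the killed semigroup is compact on a weighted $L^\infty$ space.

The sharpness assertion presupposes a second eigenvalue, whose existence the original argument takes for granted. We prove that it exists under a mild growth condition, which holds in the uniqueness regime and in all the original applications. Without this condition we do not exclude that the optimal rate is infinite.
\end{abstract}

\subjclass[2020]{Primary 60J60; secondary 47D07, 60J70, 92D25}
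\keywords{quasi-stationary distribution, absorbed diffusion, Lyapunov function, compact semigroup, sharp convergence rate}

\maketitle

\tableofcontents

\section{\bf Introduction}

A finite community eventually loses one of its species, but it may first spend a long time in a regime that looks steady. A standard model is the Lotka--Volterra system with demographic noise,
\begin{equation}\label{LV}
\md Z^i_t=Z^i_t\Big(\ell_i-\sum_{j=1}^dc_{ij}Z^j_t\Big)\md t+\sqrt{\sigma_iZ^i_t}\,\md B^i_t,\quad i\in\{1,\dots,d\},
\end{equation}
where $B$ is a standard Brownian motion in $\R^d$. The species coexist while $Z_t$ stays in $\UU:=(0,\infty)^d$, that is, until the hitting time $T_\Ga$ of $\Ga:=\pa\UU$. The analysis is complicated by three features: the noise vanishes on $\Ga$, the domain is unbounded, and the process is usually irreversible.

Hening, Qi, Shen and Yi \cite{HQSY} described the behavior before $T_\Ga$ for the general system
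\begin{equation}\label{sde}
\md Z^i_t=b_i(Z_t)\,\md t+\sqrt{a_i(Z^i_t)}\,\md B^i_t,\quad i\in\{1,\dots,d\}.
\end{equation}
Our aim is to reach their conclusions by a much shorter route. We work under the following hypotheses, imposed for every $i$.
\begin{itemize}
\item[{\bf(H1)}] $a_i\in C^2([0,\infty))$ is positive on $(0,\infty)$, with $a_i(0)=0<a_i'(0)$, $\int_1^\infty a_i^{-1/2}\md s=\infty$ and $\limsup_{s\to\infty}\big(|a_i'|^2/a_i+a_i''\big)<\infty$.
\item[{\bf(H2)}] $b_i\in C^1(\overline\UU)$ vanishes on $\{z_i=0\}$.
\item[{\bf(H3)}] There is a positive $V\in C^2(\overline\UU)$ such that, as $|z|\to\infty$, we have $V\to\infty$, $b\cdot\nabla V\to-\infty$ and
\begin{gather*}
|\pa_ib_i|+\frac{|a_i'b_i|}{a_i}+|a_i'\pa_iV|+|a_i\pa^2_{ii}V|=o(|b\cdot\nabla V|),\\
a_i|\pa_iV|^2+\frac{b_i^2}{a_i}=O(|b\cdot\nabla V|).
\end{gather*}
\end{itemize}
These are the assumptions of \cite{HQSY}, without the integrability condition (H3)(2) of that paper. Let $\PP(\UU)$ be the set of probability measures on $\UU$.

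\begin{defn}
A measure $\mu\in\PP(\UU)$ is a \emph{quasi-stationary distribution} (QSD) of $Z_t$ if $\P^\mu[Z_t\in\cdot\,|\,t<T_\Ga]=\mu$ for all $t\ge0$.
\end{defn}

\begin{thm}\label{thmA}
Assume {\bf(H1)}--{\bf(H3)}. There are a QSD $\mu_1$ of $Z_t$ and $r_1\in(0,\infty]$ with the following properties.
\begin{enumerate}
\item[\rm(1)] If $r<r_1$ and $\mu\in\PP(\UU)$ has compact support in $\UU$, then
\begin{equation}\label{conv}
\lim_{t\to\infty}e^{rt}\big\|\P^\mu[Z_t\in\cdot\,|\,t<T_\Ga]-\mu_1\big\|_{TV}=0.
\end{equation}
\item[\rm(2)] If $r_1<\infty$, there is a real $f\in C_c(\UU)$ such that, for a.e.\ $z\in\UU$ and all small $\de>0$,
$$
\liminf_{\substack{t\to\infty\\ \dist(t,\II_z)\ge\de}}e^{r_1t}\Big|\E^z[f(Z_t)\,|\,t<T_\Ga]-\int_\UU f\,\md\mu_1\Big|>0.
$$
Here $\II_z\subset(0,\infty)$ is empty or is an arithmetic progression whose step does not depend on $z$.
\item[\rm(3)] We have $r_1<\infty$ if
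\begin{equation}\label{G}\tag{G}
\int_\UU e^{t\,b\cdot\nabla V}\prod_{i=1}^d\frac{\md z_i}{\sqrt{a_i(z_i)}}<\infty,\quad\forall t>0.
\end{equation}
\end{enumerate}
\end{thm}

By (1) and (2), $r_1$ is the supremum of the rates for which \eqref{conv} holds for all compactly supported $\mu$. In particular, $\mu_1$ and $r_1$ depend only on the process. Uniqueness requires a stronger inward drift, and we need only the second of the two conditions that \cite{HQSY} imposes for it.
\begin{itemize}
\item[{\bf(H4)}] For some $c,\ga>0$ and all large $|z|$, $\ \frac12\sum_ia_i\pa^2_{ii}V+b\cdot\nabla V\le-cV^{1+\ga}$.
\end{itemize}

\begin{thm}\label{thmB}
Assume {\bf(H1)}--{\bf(H4)}. Then $\mu_1$ is the only QSD of $Z_t$, and \eqref{conv} holds for all $r<r_1$ and all $\mu\in\PP(\UU)$. Moreover, \eqref{G} holds, so that $r_1<\infty$.
\end{thm}

\begin{rem}\label{rem-scope}
Theorem \ref{thmB} contains the second main theorem of \cite{HQSY}, and Theorem \ref{thmA} contains the first whenever $r_1<\infty$. We fall short of the literal statement of that first theorem in one respect: it has $r_1$ finite under {\bf(H1)}--{\bf(H3)} alone, and we prove finiteness only under \eqref{G}.

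The proof in \cite{HQSY} does not establish this point either. Its Subsection 5.2 defines the rate through the least real part of a non-principal eigenvalue, without showing that there is one. This is not automatic for an operator that is not self-adjoint. Whenever such an eigenvalue exists, our $r_1$ is finite (Remark \ref{rem-gap}), so we recover everything that the original argument yields. Condition \eqref{G} holds in all the applications of \cite{HQSY} (Section \ref{sec-app}). We do not know whether $r_1=\infty$ can occur when it fails.
\end{rem}

\textbf{Comparison to existing literature.} Self-adjoint spectral theory settles the one-dimensional problem \cite{CCLMMS09} and the reversible case of \eqref{LV} \cite{CM10}. Irreversible systems were treated in \cite{CV21,CV23} by Lyapunov and minorization criteria, which do not identify the optimal rate. The sharp rate is obtained in \cite{HQSY} by conjugating the generator to an operator on $L^2$. That proof needs a weighted Sobolev space, the construction of an analytic semigroup, its identification with the process, and a Moser iteration to return to bounded functions. Uniqueness then takes a separate argument.

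We use instead a well-known principle: a function $W$ with $\LL W/W\to-\infty$, where $\LL$ is the generator, gives compactness on a weighted supremum space. The condition goes back to Donsker and Varadhan \cite{DV76}, and the principle is developed in \cite{Wu04,RB06,DHJ23,Vil25}. The closest works are those of Ferr\'e, Rousset and Stoltz \cite{FRS21} and of Guillin, Nectoux and Wu \cite{GNW24}. The first uses the ultra-Feller property, an $h$-transform and Harris' theorem. The second uses measures of non-compactness. Given a suitable $W$, these methods yield convergence at some exponential rate, but they do not provide parts (2) and (3) of Theorem \ref{thmA}. We use none of these general theorems, because in the present setting the required compactness has a direct proof of a few lines.

\textbf{Overview of proofs.}
\begin{itemize}
\item (Lyapunov function) Adding a bounded concave corrector to $V$ produces $W\ge1$ with $\LL W/W\to-\infty$ both at $\Ga$ and at infinity. Under {\bf(H4)}, $W$ can be taken bounded, and uniqueness needs no further work.
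\item (Compactness) Averaging $P_t=P_sP_{t-s}$ over $s$ shows that the killed semigroup turns weak$^*$ convergence into norm convergence. The Krein--Rutman theorem then gives the QSD and the rate.
\item (Sharpness) The same convergence property lets us choose a test function that excites a single frequency, so its zeros in time are equally spaced.
\item (Finiteness) If there were only one eigenvalue, a trace would stay bounded as $t\to0$. It does not.
\end{itemize}

Section \ref{sec-pre} contains the Lyapunov function and a local estimate, and Section \ref{sec-spec} the spectral theory. Both theorems are proved in Section \ref{sec-qsd}, and Section \ref{sec-app} discusses examples. Appendix \ref{app} proves a lemma used only for the finiteness of $r_1$.

\section{\bf Preliminaries}\label{sec-pre}

We normalize the noise in Subsection \ref{sub-change}, construct $W$ in Subsection \ref{sub-lyap}, and compare the process with Brownian motion in Subsection \ref{sub-local}. From now on {\bf(H1)}--{\bf(H3)} are in force.

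\subsection{Change of variables}\label{sub-change}

As in \cite{CCLMMS09,HQSY}, put $\xi_i(z_i):=\int_0^{z_i}a_i^{-1/2}\md s$ and $X_t:=\xi(Z_t)$. The map $\xi=(\xi_i)$ is a homeomorphism of $\overline\UU$ and a $C^3$ diffeomorphism of $\UU$, so it suffices to prove the theorems for $X_t$. By It\^o's formula, the generator of $X_t$ in $\UU$ is
$$
\LL=\frac12\Delta+(p-q)\cdot\nabla,\qquad p_i:=\frac{b_i}{\sqrt{a_i}},\quad q_i:=\frac{a_i'}{4\sqrt{a_i}},
$$
with $a_i$, $a_i'$ and $b_i$ evaluated at $z=\xi^{-1}(x)$. The fields $p,q$ are $C^1$ in $\UU$, and $q_i=q_i(x_i)\to+\infty$ as $x_i\to0$. Set
$$
U:=V\circ\xi^{-1},\qquad \al:=-p\cdot\nabla U=-(b\cdot\nabla V)\circ\xi^{-1}.
$$
On bounded subsets of $\UU$ we have $|b_i|\le Cz_i\le C'a_i$, and $U$, $\nabla U$, $\LL U$, $p$ and $\al$ are bounded. By {\bf(H3)},
\begin{equation}\label{infty}
U\to\infty,\quad\al\to\infty,\quad\LL U\sim-\al,\quad|p|^2+|\nabla U|^2=O(\al)\quad\text{as }|x|\to\infty.
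\end{equation}
In particular $\LL U$ is bounded above, which rules out explosion. Hence the exit times $\tau_D$ of $X_t$ from open sets $D\Subset\UU$ increase to $T_\Ga$ as $D\uparrow\UU$. The \emph{killed semigroup} is
$$
P_tf(x):=\E^x\big[f(X_t)\one_{\{t<T_\Ga\}}\big].
$$

\subsection{A Lyapunov function}\label{sub-lyap}

We write $x\to\pa$ when $x$ leaves every compact subset of $\UU$.

\begin{lem}\label{lem-W}
There is $W\in C^2(\UU)$ such that $W\ge1$ and $\LL W/W\to-\infty$ as $x\to\pa$. Under {\bf(H4)}, $W$ can be chosen bounded.
\end{lem}

\begin{proof}
The function $\psi(s):=1-(1-s)_+^3$ is $C^2$ and concave on $[0,\infty)$, with $0\le\psi\le1$ and $0\le\psi'\le3$. Put
$$
\Phi:=U+\sum_i\psi(x_i),\qquad\ka:=\al+\sum_i\psi'(x_i)q_i(x_i).
$$
Each term of $\ka$ is bounded below. The first tends to $\infty$ as $|x|\to\infty$, and $\psi'(x_i)q_i(x_i)\to\infty$ as $x_i\to0$. Thus $\ka\to\infty$ as $x\to\pa$. Since $\psi''\le0$, \eqref{infty} gives
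$$
\LL\Phi\le\LL U+3\sum_i|p_i|-\sum_i\psi'(x_i)q_i(x_i)\le C-\frac\ka2\quad\text{in }\UU.
$$
So $\LL\Phi\le-\ka/3$ and $|\nabla\Phi|^2\le C\ka$ outside a compact subset of $\UU$. For small $\be>0$, the function $W:=e^{\be\Phi}$ therefore satisfies
$$
\frac{\LL W}W=\be\LL\Phi+\frac{\be^2}2|\nabla\Phi|^2\to-\infty\quad\text{as }x\to\pa.
$$

Under {\bf(H4)}, take instead $W:=2-(1+\Phi)^{-\ga/2}\in[1,2]$. This is an increasing concave function of $\Phi$, so outside a compact set
$$
\LL W\le\frac\ga2(1+\Phi)^{-1-\ga/2}\LL\Phi\le-\frac\ga6\,\frac{\ka}{(1+\Phi)^{1+\ga/2}}.
$$
The right side tends to $-\infty$ as $x\to\pa$, because $\Phi$ is bounded on bounded sets and $\ka\ge c'\Phi^{1+\ga}$ for large $|x|$.
\end{proof}

Bounded functions of this type are a familiar way to express coming down from infinity; see \cite{HQSY} and, in dimension one, \cite{LZZ26}.

Fix $W$ as in Lemma \ref{lem-W}, bounded if {\bf(H4)} holds. Choose $M\ge0$ with $\chi:=M-\LL W/W\ge0$. The sets $\{\chi\le N\}$ are compact in $\UU$. It\^o's formula for $e^{-Mt}W(X_t)$ up to $\tau_D$, followed by Fatou's lemma as $D\uparrow\UU$, gives
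\begin{equation}\label{dynkin}
e^{-Mt}P_tW+\int_0^te^{-Ms}P_s(\chi W)\,\md s\le W.
\end{equation}

\subsection{Comparison with Brownian motion}\label{sub-local}

Let $g_t$ be the density of $B_t$.

\begin{lem}\label{lem-local}
Let $t>0$.
\begin{enumerate}
\item[\rm(1)] For each $x\in\UU$, the measure $P_t(x,\cdot)$ has an a.e.\ positive density $k_t(x,\cdot)$.
\item[\rm(2)] If $D\Subset\UU$ is an open ball and $K\subset D$ is compact, then
$$
\eta(s):=\sup_{x\in K}\,\sup_{|f|\le W}\big|P_sf(x)-g_s*(f\one_D)(x)\big|\to0\quad\text{as }s\to0.
$$
\item[\rm(3)] The family $\{P_tf:|f|\le W\}$ is equicontinuous at every point of $\UU$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D\Subset\UU$ be open, and replace the drift by the bounded field $\one_D(p-q)$. This does not change the process before $\tau_D$. By Girsanov's theorem, the new law on $[0,s]$ has a positive density $\mathcal E_s$ with respect to Wiener measure, and $\E(\mathcal E_s-1)^2\le e^{Cs}-1$ with $C=\sup_D|p-q|^2$.

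(1) Letting $D\uparrow\UU$, we see that $P_t(x,\cdot)$ has the same null sets as the law at time $t$ of Brownian motion killed on $\Ga$. The latter has a positive density.

(2) The probability of $\{\tau_D\le s\}$ tends to $0$ uniformly on $K$ for Brownian motion, and hence for $X_t$. By the strong Markov property and \eqref{dynkin}, this event contributes at most its probability times $e^{Ms}\max_{\overline D}W$ to either term. The contributions of $\{\tau_D>s\}$ differ by at most $(e^{Cs}-1)^{1/2}\max_{\overline D}W$.

(3) For $s<t$, we have $P_tf=P_s(P_{t-s}f)$ and $|P_{t-s}f|\le e^{Mt}W$. So on $K$ the function $P_tf$ is within $e^{Mt}\eta(s)$ of $g_s*(\one_DP_{t-s}f)$, which has a Lipschitz constant independent of $f$.
\end{proof}

\section{\bf Spectral theory of the killed semigroup}\label{sec-spec}

We prove compactness in Subsection \ref{sub-compact} and isolate the principal eigenvalue in Subsection \ref{sub-principal}. The space is
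$$
E:=\{f:f/W\in L^\infty(\UU;\C)\},\qquad\|f\|:=\|f/W\|_{L^\infty}.
$$
We write $f_n\rightharpoonup f$ if $f_n/W\to f/W$ weak$^*$ in $L^\infty$. By \eqref{dynkin} and Lemma \ref{lem-local}, $P_t$ acts on $E$ with norm at most $e^{Mt}$. For $t>0$ its values are continuous functions, so norm bounds on them hold at every point.

\subsection{Compactness}\label{sub-compact}

\begin{prop}\label{prop-compact}
If $t>0$ and $f_n\rightharpoonup0$, then $\|P_tf_n\|\to0$. In particular, $P_t$ is compact on $E$.
\end{prop}

\begin{proof}
We may assume $\|f_n\|\le1$. For $u>0$, the function $Wk_u(x,\cdot)$ is integrable, so $P_uf_n\to0$ pointwise. By equicontinuity the convergence is locally uniform. Fix $N>0$. For $0<s<t$ it follows that
$$
\ep_n(s):=\sup_{\{\chi\le N\}}\frac{|P_{t-s}f_n|}W\to0,\qquad\ep_n(s)\le e^{Mt},
$$
and that, on all of $\UU$,
$$
|P_{t-s}f_n|\le\ep_n(s)W+\frac{e^{Mt}}N\chi W.
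$$
Apply $P_s$, average over $s\in(0,t)$, and use \eqref{dynkin}:
$$
\|P_tf_n\|\le\frac{e^{Mt}}t\int_0^t\ep_n(s)\,\md s+\frac{e^{2Mt}}{Nt}.
$$
Let $n\to\infty$ and then $N\to\infty$. Compactness follows because every bounded sequence in $L^\infty$ has a weak$^*$ convergent subsequence.
\end{proof}

\subsection{The principal eigenvalue}\label{sub-principal}

We use the Krein--Rutman theorem \cite{KR50} in its weak form: \emph{if a compact positive operator on a Banach lattice has spectral radius $\varrho>0$, then the operator and its adjoint both have a nonzero nonnegative eigenvector with eigenvalue $\varrho$.} The rest is the classical Perron--Frobenius argument.

\begin{thm}\label{thm-spec}
There are $\la_1\ge0$, a positive continuous $h\in E$, and $\nu_1\in\PP(\UU)$ with $\nu_1(W)<\infty$ and $\nu_1(h)=1$, such that
$$
P_th=e^{-\la_1t}h,\qquad\nu_1P_t=e^{-\la_1t}\nu_1,\qquad\forall t\ge0.
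$$
The spectral radius of $P_1$ on $E_0:=\{f\in E:\nu_1(f)=0\}$ is $e^{-\la_2}$ for some $\la_2\in(\la_1,\infty]$. For every $\la<\la_2$,
\begin{equation}\label{gap}
\big\|P_tf-e^{-\la_1t}\nu_1(f)h\big\|\le C_\la e^{-\la t}\|f\|,\quad\forall f\in E,\ t\ge0.
\end{equation}
\end{thm}

\begin{proof}
For a closed ball $K\subset\UU$, the function $P_1\one_K$ is continuous and positive, so $P_1\one_K\ge c\one_K$ with $c>0$. Hence the spectral radius $\varrho$ of $P_1$ is positive. Let $h$ and $\nu_1$ be the eigenvectors given by the Krein--Rutman theorem.

The function $h=\varrho^{-1}P_1h$ is continuous and positive. Since $\nu_1=\varrho^{-1}\nu_1P_1$, Proposition \ref{prop-compact} gives $\nu_1(W\one_{A_n})\to0$ whenever $A_n\downarrow\emptyset$. So the functional $\nu_1$ is a measure with $\nu_1(W)<\infty$. We normalize so that $\nu_1(1)=\nu_1(h)=1$.

Suppose that $P_1\phi=\zeta\phi$ with $\phi\ne0$ and $|\zeta|=\varrho$. The two sides of $|P_1\phi|\le P_1|\phi|$ have the same $\nu_1$-integral $\varrho\nu_1(|\phi|)$, so they agree at some point $x$. As $k_1(x,\cdot)>0$ a.e., $\phi$ has constant argument. Therefore $|\nu_1(\phi)|=\varrho^{-1}\nu_1(P_1|\phi|)>0$. Thus the compact operator $P_1|_{E_0}$ has no eigenvalue of modulus $\varrho$, and its spectral radius is less than $\varrho$.

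Since $E=\C h\oplus E_0$, the $\varrho$-eigenspaces of $P_1$ and its adjoint are spanned by $h$ and $\nu_1$. Each $P_t$ commutes with $P_1$, so $P_th=c(t)h$ and $\nu_1P_t=c(t)\nu_1$, where $c(t)=\nu_1(P_th)=\nu_1(P_t1)$. The function $c$ is multiplicative and nonincreasing, with $c(1)=\varrho$. Hence $c(t)=e^{-\la_1t}$. Finally, \eqref{gap} is the spectral radius formula on $E_0$, applied to $f-\nu_1(f)h$ and combined with $\sup_{s\le1}\|P_s\|\le e^M$.
\end{proof}

\section{\bf QSD: convergence, uniqueness and sharpness}\label{sec-qsd}

Put $r_1:=\la_2-\la_1\in(0,\infty]$. Subsections \ref{sub-conv}, \ref{sub-sharp} and \ref{sub-finite} show in turn that this rate is valid, that it is optimal, and that it is finite under \eqref{G}. Subsection \ref{sub-proofs} collects the results.

\subsection{Convergence and uniqueness}\label{sub-conv}

\begin{thm}\label{thm-conv}
The measure $\nu_1$ is a QSD of $X_t$. If $\nu\in\PP(\UU)$ and $\nu(W)<\infty$, then
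$$
\big\|\P^\nu[X_t\in\cdot\,|\,t<T_\Ga]-\nu_1\big\|_{TV}=o(e^{-rt}),\quad\forall r<r_1.
$$
In particular, $\nu_1$ is the only QSD that integrates $W$.
\end{thm}

\begin{proof}
The first claim follows from $\nu_1P_t=e^{-\la_1t}\nu_1$. For Borel $f$ with $|f|\le1$,
$$
\E^\nu[f(X_t)\,|\,t<T_\Ga]-\nu_1(f)=\frac{\nu\big(P_t(f-\nu_1(f))\big)}{\nu(P_t1)}.
$$
By \eqref{gap}, the numerator is at most $2C_\la\nu(W)e^{-\la t}$ in modulus for each $\la<\la_2$. The denominator is asymptotic to $\nu(h)e^{-\la_1t}$, and $\nu(h)>0$. If $\nu$ is itself a QSD, the conditioned law equals $\nu$ for all $t$, so $\nu=\nu_1$.
\end{proof}

\subsection{Sharpness}\label{sub-sharp}

\begin{thm}\label{thm-sharp}
Suppose $r_1<\infty$. There are a real $f\in C_c(\UU)$, a number $\omega\in\R$ and a continuous function $\phi$, nonzero a.e.\ and real if $\omega=0$, such that for every $x\in\UU$,
\begin{equation}\label{sharp}
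\E^x[f(X_t)\,|\,t<T_\Ga]-\nu_1(f)=e^{-r_1t}\left(\frac{\Re\big(e^{-i\omega t}\phi(x)\big)}{h(x)}+o(1)\right)\quad\text{as }t\to\infty.
\end{equation}
\end{thm}

As in \cite{HQSY}, the words ``almost every'' come from unique continuation. We use Aronszajn's theorem \cite{Aro57}: \emph{if a $C^2$ function $\phi$ on a connected open set satisfies $|\Delta\phi|\le C(|\phi|+|\nabla\phi|)$ locally and vanishes to infinite order at a point, then $\phi\equiv0$.} The density-point argument below is standard; compare \cite{dFG92}.

\begin{lem}\label{lem-nodal}
If $\phi\in E\setminus\{0\}$, $\la\in\C$ and $P_t\phi=e^{-\la t}\phi$ for all $t\ge0$, then $\phi\ne0$ a.e.
\end{lem}

\begin{proof}
The function $\phi$ is continuous, and $e^{\la t}\phi(X_t)\one_{\{t<T_\Ga\}}$ is a martingale. Stopping it and integrating by parts gives, in any ball $D\Subset\UU$,
$$
\phi(x)=\E^x\Big[\phi(X_{\tau_D})+\la\int_0^{\tau_D}\phi(X_s)\,\md s\Big].
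$$
The Dirichlet problem $\LL u=-\la\phi$, $u|_{\pa D}=\phi$ has a solution in $C(\overline D)\cap W^{2,N}_{loc}(D)$ for every $N<\infty$ \cite[Corollary 9.18]{GT01}. By the It\^o--Krylov formula, it equals the right side above. Hence $\LL\phi=-\la\phi$, and $\phi\in C^2(\UU)$ by Schauder regularity.

Suppose $\{\phi=0\}$ has a Lebesgue density point $x_0$, and put $m(r):=\max_{|x-x_0|\le r}|\phi|$. For small $r$, the interior gradient estimate gives $|\nabla\phi|\le Cm(3r)/r$ on $\{|x-x_0|\le2r\}$. Every point of $\{|x-x_0|\le r\}$ is within $o(r)$ of a zero of $\phi$. Thus $m(r)=o(m(3r))$, and iteration gives $m(r)=O(r^N)$ for all $N$. Aronszajn's theorem then forces $\phi\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
The compact operator $P_1$ has an eigenvalue of modulus $e^{-\la_2}$. The commuting operators $P_t$ preserve its finite-dimensional eigenspace, so they have a common eigenvector $\phi$ there. The corresponding eigenvalue is measurable and multiplicative in $t$. Hence
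$$
P_t\phi=e^{-(\la_2+i\omega)t}\phi\quad\text{for some }\omega\in\R.
$$
If $\omega=0$, we replace $\phi$ by its real or imaginary part, whichever is nonzero. By Lemma \ref{lem-nodal}, $\phi\ne0$ a.e.

Let $\Pi$ be the Riesz projection of $P_1$ for the eigenvalues of modulus at least $e^{-\la_2}$. It commutes with every $P_t$ and with complex conjugation. Its range $F$ is finite-dimensional, consists of continuous functions, and contains $\Re\phi$. Given $u\in F$, cutting off produces $f_n\in C_c(\UU;\C)$ with $f_n\rightharpoonup u$. By Proposition \ref{prop-compact},
$$
\Pi f_n=(P_1|_F)^{-1}\Pi P_1f_n\to u.
$$
So the subspace $\Pi C_c(\UU;\C)$ is dense in $F$, and therefore equal to $F$. Taking real parts, we find a real $f\in C_c(\UU)$ with $\Pi f=\Re\phi$.

On $\ker\Pi$ the spectral radius of $P_1$ is less than $e^{-\la_2}$. Consequently
$$
P_tf=e^{-\la_2t}\Re(e^{-i\omega t}\phi)+o(e^{-\la_2t})\quad\text{in }E.
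$$
Comparison with \eqref{gap} shows that $\nu_1(f)=0$. Dividing by $P_t1(x)\sim e^{-\la_1t}h(x)$ gives \eqref{sharp}.
\end{proof}

\subsection{Finiteness of the rate}\label{sub-finite}

In the variable $x$, condition \eqref{G} says that $\int_\UU e^{-t\al}\md x<\infty$ for all $t>0$.

\begin{thm}\label{thm-finite}
Condition \eqref{G} implies $r_1<\infty$, and {\bf(H4)} implies \eqref{G}.
\end{thm}

We need the following lemma, proved in Appendix \ref{app}.

\begin{lem}\label{lem-HS}
Assume \eqref{G}. There is a positive continuous function $w$ on $\UU$ such that $S_t:=w^{-1}P_tw$ is a Hilbert--Schmidt operator on $L^2(\UU)$ for every $t>0$.
\end{lem}

We also use Lidskii's theorem \cite[Chapter 3]{SimTI} in this form: \emph{if $S$ is a Hilbert--Schmidt operator with kernel $S(x,y)$, then $\iint S(x,y)S(y,x)\,\md x\,\md y=\tr S^2$ is the sum of the squares of its eigenvalues, counted with algebraic multiplicity.}

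\begin{proof}[Proof of Theorem \ref{thm-finite}]
Steps 1 and 2 show that \eqref{G} and $\la_2=\infty$ are incompatible. Step 3 proves the second claim.

\smallskip
\noindent{\bf Step 1.} Fix $t>0$ and $f,u\in C_c(\UU)$, and put $c(f,u):=\nu_1(wf)\int_\UU uh/w\,\md x$. If $\la_2=\infty$, then \eqref{gap} gives
$$
\langle S_t^nf,u\rangle=c(f,u)e^{-\la_1tn}+O(e^{-\la n})\quad\text{for every }\la.
$$
By the Neumann series, $\langle(\zeta-S_t)^{-1}f,u\rangle-c(f,u)/(\zeta-e^{-\la_1t})$ extends analytically to $\zeta\in\C\setminus\{0\}$. The residues of the resolvent are the Riesz projections, and $C_c(\UU)$ is dense in $L^2(\UU)$. So the only nonzero eigenvalue of $S_t$ is $e^{-\la_1t}$, and its Riesz projection has rank one.

\smallskip
\noindent{\bf Step 2.} The kernel of $S_t$ is $k_t(x,y)w(y)/w(x)$. Put $m_t(x,y):=\min\{k_t(x,y),k_t(y,x)\}$. Lidskii's theorem and Step 1 give
$$
\iint m_t^2\le\iint k_t(x,y)k_t(y,x)\,\md x\,\md y=e^{-2\la_1t}\le1.
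$$
Let $K\subset\UU$ be a closed ball and $\Omega_\de:=\{(x,y)\in K^2:|x-y|<\de\}$. Lemma \ref{lem-local}(2) shows that $k_t(x,y)-g_t(x-y)\to0$ in $L^1(K^2)$ as $t\to0$. Since $g_t$ is even, the same is true with $m_t$ in place of $k_t$. Hence $\iint_{\Omega_\de}m_t\to|K|$. The Cauchy--Schwarz inequality now gives $|K|^2\le|\Omega_\de|$, which is false for small $\de$.

\smallskip
\noindent{\bf Step 3.} By \eqref{infty}, there is $R$ with $\al\ge\max\{1,|p|\}$ on $\{|x|\ge R\}$. Starting in this set, follow the flow $\dot x=p(x)$. This is the flow $\dot z=b(z)$, so by {\bf(H2)} it does not reach $\Ga$. As long as $|x|\ge R$,
$$
-\frac{\md}{\md t}U(x)=\al(x)\ge\max\{1,|\dot x|\}.
$$
Since $U>0$, the orbit reaches $\{|x|=R\}$, and its length until then is at most the initial value of $U$. Thus $U(x)\ge|x|-R$. Under {\bf(H4)} it follows that $\al\ge c'|x|^{1+\ga}$ for large $|x|$, which implies \eqref{G}.
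\end{proof}

\begin{rem}\label{rem-gap}
Step 1 uses only that $S_t$ is compact on $L^2(\UU)$. The semigroup $T_t^*$ studied in \cite{HQSY} is compact and has the form $w^{-1}P_tw$. So, with or without \eqref{G}, $r_1$ is finite whenever that semigroup has a non-principal eigenvalue. This comparison is not used in our proofs.
\end{rem}

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{sub-proofs}

Let $\mu_1$ be the image of $\nu_1$ under $\xi^{-1}$. Compactly supported measures integrate $W$, so Theorem \ref{thm-conv} gives Theorem \ref{thmA}(1).

For (2), use the test function $f\circ\xi$ with $f$ from Theorem \ref{thm-sharp}. For $x=\xi(z)$ with $\phi(x)\ne0$, put
$$
\II_z:=\{t>0:\Re(e^{-i\omega t}\phi(x))=0\}.
$$
If $\omega=0$, this set is empty and the leading term of \eqref{sharp} is a nonzero constant. Otherwise it is a progression with step $\pi/|\omega|$. In that case, for $\de<\pi/(2|\omega|)$ and large $t$ with $\dist(t,\II_z)\ge\de$, we have $|\Re(e^{-i\omega t}\phi(x))|\ge|\phi(x)|\sin(|\omega|\de)$. So \eqref{sharp} gives (2). Part (3) is in Theorem \ref{thm-finite}.

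Under {\bf(H4)}, $W$ is bounded, so every probability measure integrates it. Theorem \ref{thmB} follows from Theorems \ref{thm-conv} and \ref{thm-finite}.\qed

\section{\bf Applications}\label{sec-app}

When $a_i(s)=\sigma_is$ with $\sigma_i>0$, condition \eqref{G} holds as soon as $|b\cdot\nabla V|/\log|z|\to\infty$. All the models in \cite[Section 6]{HQSY} have such noise, and the functions $V$ used there satisfy $b\cdot\nabla V\le-c|z|$ for large $|z|$. Hence $r_1<\infty$ for all of them, including the Holling-type systems for which {\bf(H4)} is not available.

For example, consider \eqref{LV} with $c_{ii}>0$ and $c_{ij}\ge0$, and take $V=1+|z|^2$. Then $b\cdot\nabla V\le-c|z|^3$ for large $|z|$. The left sides of the two displayed conditions in {\bf(H3)} are $O(|z|)$ and $O(|z|^3)$, and {\bf(H4)} holds with $\ga=1/2$. So there is a unique QSD, and it attracts every initial distribution at every rate below the finite, optimal rate $r_1$.

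\appendix

\section{\bf Proof of Lemma \ref{lem-HS}}\label{app}

The weight and the energy inequality in Step 1 are those of \cite{HQSY}. Step 2 uses the volume-contraction argument from the theory of attractors \cite[Chapter V]{Tem97}.

Put $\theta:=\be U+\sum_i\int_1^{x_i}q_i\,\md s$ and $w:=e^\theta$. Let $D\Subset\UU$ be a smooth domain, and let $A$ be $w^{-1}\LL w$ on real $L^2(D)$ with Dirichlet conditions. This is a uniformly elliptic operator with bounded coefficients on a bounded domain. It generates the compact analytic semigroup
$$
e^{tA}f(x)=w(x)^{-1}\E^x\big[(wf)(X_t)\one_{\{t<\tau_D\}}\big].
$$
The kernel of $e^{tA}$ increases to that of $S_t$ as $D\uparrow\UU$. So it suffices to bound the Hilbert--Schmidt norm of $e^{tA}$ independently of $D$.

\smallskip
\noindent{\bf Step 1.} For $u$ in the domain of $A$, integration by parts gives
$$
\langle Au,u\rangle=-\frac12\int_D|\nabla u|^2\md x+\int_Dvu^2\md x,
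$$
where
\begin{align*}
v&=\frac12|\nabla\theta|^2+(p-q)\cdot\nabla\theta-\frac12\nabla\cdot(p-q)\\
&=-\be\al+\frac{\be^2}2|\nabla U|^2+\sum_i\left(\frac{a_i''}8-\frac{3|a_i'|^2}{32a_i}+\frac{a_i'b_i}{2a_i}-\frac{\pa_{z_i}b_i}2\right).
\end{align*}
By {\bf(H1)}, $a_i''$ is bounded above. The last two terms in the sum are bounded on bounded sets, and are $o(\al)$ at infinity by {\bf(H3)}. Using \eqref{infty}, we fix $\be>0$ so small that $v\le C-\be\al/2$ in $\UU$. Then
$$
\langle Au,u\rangle\le-\langle Hu,u\rangle,\qquad H:=-\tfrac12\Delta+\tfrac\be2\al-C,
$$
where $H$ has Dirichlet conditions on $\pa D$. The Golden--Thompson--Symanzik inequality \cite[Section 9]{SimFI} and \eqref{G} give
$$
\tr e^{-tH}\le(2\pi t)^{-d/2}\int_\UU e^{-t(\be\al/2-C)}\md x=:C_t<\infty.
$$

\smallskip
\noindent{\bf Step 2.} Fix $t>0$. For orthonormal $e_1,\dots,e_n$ in the domain of $A$, Jensen's inequality, used twice, yields
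\begin{equation}\label{jensen}
n\exp\Big(\frac tn\sum_{j=1}^n\langle Ae_j,e_j\rangle\Big)\le\sum_{j=1}^ne^{-t\langle He_j,e_j\rangle}\le\sum_{j=1}^n\langle e^{-tH}e_j,e_j\rangle\le C_t.
\end{equation}
Let $\varsigma_1\ge\varsigma_2\ge\cdots$ be the singular values of $e^{tA}$, and suppose $\varsigma_n>0$. Let $f_1,\dots,f_n$ be corresponding orthonormal right singular vectors, and let $J(s)$ be the Gram determinant of $e^{sA}f_1,\dots,e^{sA}f_n$. Then $J(0)=1$, $J(t)=\varsigma_1^2\cdots\varsigma_n^2$, and $J>0$ on $[0,t]$.

For $0<s<t$, Liouville's formula gives $J'(s)/J(s)=2\sum_j\langle Ae_j,e_j\rangle$, where $(e_j)$ is an orthonormal basis of the span of the $e^{sA}f_j$. By \eqref{jensen}, $J'/J\le\frac{2n}t\log(C_t/n)$. Therefore $\varsigma_n^{2n}\le J(t)\le(C_t/n)^{2n}$, and
$$
\sum_n\varsigma_n^2\le C_t^2\sum_nn^{-2}.
$$
This bound does not depend on $D$.\qed

\end{document}
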